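\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Wild ramification and\\ inertia groups of self products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a $G$-torsor with bounded ramification along a divisor of a smooth variety, T.~Saito proved that the \'etale loci of certain normalized dilatations of the self products form a groupoid. We give a short proof. A point is in the \'etale locus exactly when its inertia group in $G^{n+1}$ consists of constant tuples, and whether a tuple is constant can be tested on pairs of coordinates. The divisor need not have normal crossings.
\end{abstract}

Let $X$ be a smooth separated scheme over a perfect field $k$ of characteristic $p>0$, and let $V$ be a torsor under a finite group $G$ over the complement $U$ of a divisor $D$. To a rational divisor $R\geqq D$ supported on $D$, Saito \cite{S} attaches modifications $P_n$ of the products $X^{n+1}$. Let $Q_n$ be the normalization of $P_n$ in the covering defined by $V^{n+1}/\Delta G$, and let $W_n\subset Q_n$ be the locus \'etale over $P_n$. His main theorem \cite[Theorem 2.14]{S} says that, if $W_1$ contains the unit section, then the $W_n$ form the nerve of a groupoid. The characteristic form and the characteristic cycle in \cite{S} are built from the restriction of this groupoid to the boundary.

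We reprove this result as Theorem \ref{thmmain}, and we deduce the additive structure on the boundary in Corollary \ref{coradd}. The same method shows in Proposition \ref{prsurj} that the hypothesis holds as soon as $W_1\to P_0$ is surjective. We take definitions from \cite{S}, but use none of its results.

The idea is to postpone the quotient by $\Delta G$ and work with the normalization $Y_n$ in the Galois covering defined by $V^{n+1}$. A point of $Y_n$ lies above $W_n$ if and only if every element of its stabilizer satisfies $g_0=\cdots=g_n$. Smooth projections are surjective on stabilizers, so this gives
\[
W_n=\bigcap_{0\leqq i,j\leqq n}{\rm pr}_{ij}^{-1}(W_1),
\]
and the right hand side is visibly preserved by all the structure maps. The existence of the composition law comes from the transitivity of equality in $G$.

In \cite{S}, the structure maps are extended to the \'etale loci by an induction on the simplicial degree, which uses cartesian diagrams of \'etale loci established beforehand \cite[1.7--1.9]{S}. The formula above replaces that construction. The properties of $P_n$ are obtained there from general flatness and product theorems for dilatations, carried through three successive modifications \cite[1.14--1.18, 2.1--2.5]{S}. Here they follow from one description: a point of $P_n$ is a tuple of mutually congruent points of $P_0$. Both proofs rest on the smoothness of the projections and on the stability of normality under smooth base change; Lemma \ref{lmsurj} is the group theoretic counterpart of \cite[Lemma 1.7.3]{S}.

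The logarithmic additivity theorem preceding \cite{S} is due to Saito \cite{mu}, with a second proof by Abbes and Saito \cite{AS}. The criterion for \'etaleness by inertia groups is classical \cite[Chapitre X]{Ra}, and is used in \cite[Section 2]{AS} to prove a purity statement. Our treatment of $P_n$ is modelled on the construction of the group law of a N\'eron blow-up in \cite[3.2]{BLR} and \cite{MRR}. Saito later obtained the additive structure for any henselian discrete valuation field by a generic translation argument \cite{Gr}; that concerns one geometric fiber rather than the groupoid along the whole divisor. The theory is also the subject of the recent book \cite{book}, which we have not been able to consult.

\tableofcontents

\section{Preliminaries}

\subsection{Oversimplicial schemes}\label{sssimp}

We recall the terminology of \cite[Definition 1.1]{S}. Put $[n]=\{0,\ldots,n\}$. An {\em oversimplicial scheme} $P_\bullet$ consists of schemes $P_n$ for $n\geqq0$ and morphisms $f^*\colon P_n\to P_m$ depending functorially on arbitrary maps $f\colon[m]\to[n]$. We write $e\colon P_0\to P_1$ for the morphism given by $[1]\to[0]$, and ${\rm pr}_{ij}\colon P_n\to P_1$ for that given by $0\mapsto i,\ 1\mapsto j$. The points $x_{ij}={\rm pr}_{ij}(x)$, where $i=j$ is allowed, are called the {\em edges} of $x$. They satisfy
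\begin{equation}
(f^*x)_{ij}=x_{f(i)f(j)}.\label{eqedge}
\end{equation}

By a {\em decomposition} of $[n]$ we mean a pair of injections $\alpha\colon[m]\to[n]$ and $\beta\colon[l]\to[n]$ whose images cover $[n]$ and share exactly one element. These are the additive cocartesian diagrams of \cite{S}. One calls $P_\bullet$ {\em multiplicative} if
\[
(\alpha^*,\beta^*)\colon P_n\to P_m\times_{P_0}P_l
\]
is an isomorphism for every decomposition, and {\em strictly} so if moreover the two maps $P_1\to P_0$ coincide. A morphism $W_\bullet\to P_\bullet$ is {\em multiplicative} if
\begin{equation}
W_n\to(W_m\times_{P_m}P_n)\times_{P_n}(W_l\times_{P_l}P_n)\label{eqmult}
\end{equation}
is an isomorphism for every decomposition. When $P_\bullet$ is multiplicative, the target of (\ref{eqmult}) is $W_m\times_{P_0}W_l$.

A multiplicative $P_\bullet$ makes $P_1$ a groupoid over $P_0$, with composition ${\rm pr}_{02}\colon P_1\times_{P_0}P_1=P_2\to P_1$. Indeed, (\ref{eqedge}) gives $x_{ij}x_{jl}=x_{il}$ for any indices $i,j,l$, and this contains the axioms for associativity, units and inverses.

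\subsection{Inertia groups and \'etaleness}

In this subsection, schemes are locally of finite type over $k$. Open subsets are therefore determined by their points with values in an algebraic closure $\bar k$. We use three standard facts.
\begin{itemize}
\item[(N1)] A scheme smooth over a normal scheme is normal \cite[17.5.7]{EGA}.
\item[(N2)] A finite birational morphism from a reduced scheme to a normal scheme is an isomorphism.
\item[(N3)] If a finite group $H$ acts on an affine scheme $Y$, then $(Y/H)(\bar k)=Y(\bar k)/H$ \cite[Chapitre V, \S2, no.~2]{Bo}.
\end{itemize}

Let $P$ be a normal scheme, $V$ be a torsor under a finite group $\Gamma$ over a dense open $U\subset P$, and $Y$ be the normalization of $P$ in $V$. Thus $Y$ is the unique normal scheme finite over $P$ in which the inverse image of $U$ is dense and equal to $V$. For a subgroup $H\subset\Gamma$, the normalization of $P$ in $V/H$ is $Y/H$; in particular $Y/\Gamma=P$. The {\em inertia group} $I(y)\subset\Gamma$ of $y\in Y(\bar k)$ is its stabilizer.

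\begin{lm}[cf.\ {\cite[Chapitre X]{Ra}}]\label{lmet}
The morphism $Y/H\to P$ is \'etale at the image of $y$ if and only if $I(y)\subset H$.
\end{lm}

\begin{proof}
The strict henselization $B$ of $Y$ at $y$ is a domain, as $Y$ is normal. The group $I=I(y)$ acts faithfully on $B$, because $\Gamma$ acts freely on the dense open $V$. The base change of $Y$ to the strict localization of $P$ is the disjoint union of the strict localizations at the points of $\Gamma y$. Since invariants commute with flat base change, the strict henselizations of $Y/H$ and of $P$ at the images of $y$ are $B^{H\cap I}$ and $B^I$. By Galois theory they are equal if and only if $H\cap I=I$.
\end{proof}

\begin{lm}\label{lmsurj}
Let $P'\to P$ be smooth and $\Gamma'\to\Gamma$ be a surjection of finite groups. Let $V'$ be a $\Gamma'$-torsor over $U'=U\times_PP'$ with an equivariant $U$-morphism $V'\to V$, and let $Y'\to Y$ be the induced morphism from the normalization of $P'$ in $V'$. If $y'\in Y'(\bar k)$ maps to $y$, then $I(y')\to I(y)$ is surjective.
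\end{lm}

\begin{proof}
Let $K$ be the kernel of $\Gamma'\to\Gamma$. The morphism $V'/K\to V\times_UU'$ of $\Gamma$-torsors is an isomorphism. The finite $P'$-scheme $Y\times_PP'$ is normal by (N1), and $V\times_UU'$ is dense in it by flatness. Hence $Y'/K=Y\times_PP'$. If $g'\in\Gamma'$ lifts $g\in I(y)$, then $g'y'$ and $y'$ have the same image in $Y\times_PP'$. By (N3), some element of $Kg'$ fixes $y'$.
\end{proof}

\subsection{Dilatations}

The {\em dilatation} of a scheme with respect to an effective Cartier divisor and a closed subscheme is an open part of the blow-up of their intersection \cite[Definition 1.12]{S}. Over an affine open ${\rm Spec}\,A$ where they are defined by a non-zero divisor $t$ and an ideal $J$, it is the spectrum of $A[J/t]\subset A[1/t]$. The following properties are read off from this ring.
\begin{itemize}
\item[(D1)] If $t$ is a non-zero divisor in an $A$-algebra $C$, then $A\to C$ extends to $A[J/t]$ if and only if $JC\subset tC$. The extension is unique.
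\item[(D2)] The construction commutes with flat base change.
\item[(D3)] If $t$ is a non-zero divisor in $A/J$, the lifting of ${\rm Spec}\,A/J$ given by (D1) is the closed subscheme defined by $J/t$.
\end{itemize}

\begin{lm}\label{lmdl}
Let $P\to B$ be a smooth separated morphism with a section, and let $\rho$ be a non-zero divisor on $B$. The dilatation $N$ of $P$ with respect to $(\rho)$ and the section is smooth over $B$.

Suppose that, on a neighborhood of the section, its ideal is generated by \'etale coordinates $z_1,\ldots,z_d$ over $B$. Then the functions $z_i/\rho$ identify $N$ with ${\mathbf A}^d_B$ modulo $\rho$.
\end{lm}

\begin{proof}
Away from the section, $N$ is the open subscheme of $P$ where $\rho$ is invertible. Near a point of the section, coordinates as in the statement exist. By (D2), $N$ is there the base change of the \'etale morphism $z\colon P\to{\mathbf A}^d_B$ by the dilatation of ${\mathbf A}^d_B$ along the zero section. The latter is the multiplication $\rho\colon{\mathbf A}^d_B\to{\mathbf A}^d_B$. Hence $z/\rho\colon N\to{\mathbf A}^d_B$ is \'etale. Modulo $\rho$, it is a base change of the isomorphism $z^{-1}(0)\to B$.
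\end{proof}

\section{Ramification}

From now on, $X$ is smooth and separated over $k$, and $D$ is a reduced divisor with irreducible components $D_1,\ldots,D_h$ and complement $U$. In \cite{S}, $D$ is assumed to have normal crossings. We fix $R=\sum_ar_aD_a$ and $M=\sum_am_aD_a$, where $r_a\geqq1$ is rational, $m_a\geqq1$ is an integer, and $m_ar_a\in{\mathbf Z}$. On ${\mathbf A}^h={\rm Spec}\,k[s_1,\ldots,s_h]$ we put
\[
\mu=\prod_as_a^{m_a},\qquad\rho=\prod_as_a^{m_ar_a},
\]
so that $\mu$ divides $\rho$. A local equation of $D_a$ is denoted by $t_a$.

\subsection{Points of the dilatations}

The scheme $P_n=P_n^{(R,M)}$ over $X^{n+1}\times{\mathbf A}^h$ is defined in \cite[Section 2.1]{S} in three steps.
\begin{itemize}
\item[(i)] Inside the blow-up of $X^{n+1}$ along the diagonal copy of $D$, intersect the $n+1$ dilatations with respect to ${\rm pr}_i^*D$ and the diagonal $X$. This gives $P_n^{(D)}$. On it the divisor ${\rm pr}_i^*D_a$ is independent of $i$, because all the projections agree on each ${\rm pr}_j^*D$.
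\item[(ii)] Adjoin variables $s_a$ and $u_a^{\pm1}$ subject to ${\rm pr}_0^*t_a=u_as_a^{m_a}$. This gives $P_n^{(D,M)}$, which is locally finite and flat over $P_n^{(D)}\times{\mathbf G}_m^h$ through the coordinates $u_a$.
\item[(iii)] Take the dilatation with respect to $(\rho/\mu)$ and the lifted diagonal $P_0^{(D,M)}=X\times_{P_n^{(D)}}P_n^{(D,M)}$. This gives $P_n$.
\end{itemize}

Call a scheme $S$ over ${\mathbf A}^h$ a {\em test scheme} if every $s_a$ is a non-zero divisor on $S$. A scheme flat over a test scheme is a test scheme.

\begin{lm}\label{lmpt}
The scheme $P_n$ is a test scheme. For a test scheme $S$, the ${\mathbf A}^h$-morphisms $S\to P_n$ correspond bijectively to the tuples $(x_0,\ldots,x_n)\in X(S)^{n+1}$ satisfying the following conditions:
\begin{itemize}
\item[{\rm (1)}] The subscheme $x_i^{-1}(D_a)$ is defined by $s_a^{m_a}$ for all $i$ and $a$.
\item[{\rm (2)}] $x_0\equiv\cdots\equiv x_n\bmod\rho$.
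\end{itemize}
\end{lm}

\begin{proof}
An equation of ${\rm pr}_0^*D$ remains a non-zero divisor at each step, and generates $(\mu)$ after step (ii). So $P_n$ is a test scheme.

Let $J$ be the ideal of the diagonal in $X^{n+1}$. By (D1), a tuple lifts to $P_n^{(D,M)}$ over ${\mathbf A}^h$ if and only if (1) holds and $J{\cal O}_S\subset(\mu)$. By (D3), the lifted diagonal is defined by $J/\mu$. Hence the tuple lifts further to $P_n$ if and only if $\mu^{-1}J{\cal O}_S\subset(\rho/\mu)$, which is (2). All the liftings are unique.
\end{proof}

In particular, the part of $P_n$ where $\mu$ is invertible is the dense open $U_n=U^{n+1}\times{\mathbf G}_m^h$. The rule $f^*(x_0,\ldots,x_n)=(x_{f(0)},\ldots,x_{f(m)})$ makes $P_\bullet$ an oversimplicial scheme over ${\mathbf A}^h$. This is the structure used in \cite{S}, since the two agree on $U_\bullet$.

\begin{lm}\label{lmP}
{\rm 1.} The oversimplicial scheme $P_\bullet$ is multiplicative, and $f^*\colon P_n\to P_m$ is smooth for every injection $f$.

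{\rm 2.} The schemes $P_n$ are normal.
\end{lm}

\begin{proof}
1. As in \cite[Lemma 2.6]{S}, we compare $P_1$ with the dilatation $N$ of $P_0\times X$ with respect to $(\rho)$ and the graph of $P_0\to X$. The test scheme $N$ classifies pairs $x_0\equiv x_1\bmod\rho$ such that $x_0$ satisfies (1). By this congruence, the ideal of $x_1^{-1}(D_a)$ is contained in $(s_a^{m_a})$, and $P_1\subset N$ is the open subscheme where equality holds for all $a$. Hence $P_1$ is smooth over $P_0$ by Lemma \ref{lmdl}.

The $n$-fold fibered power of $x_0\colon P_1\to P_0$ is smooth over $P_0$, hence is a test scheme. It has the same points as $P_n$ in test schemes, because congruence is an equivalence relation. So it equals $P_n$, and by symmetry every projection $P_n\to P_0$ is smooth. For a decomposition of $[n]$, it follows that $P_m\times_{P_0}P_l$ is a test scheme, and it equals $P_n$ for the same reason. Any injection $[m]\to[n]$ is part of a decomposition, so that $P_n\to P_m$ is a base change of $P_l\to P_0$.

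2. By 1.\ and (N1), we may assume $n=0$. Locally, $P_0$ is finite and flat over $X\times{\mathbf G}_m^h$, hence Cohen--Macaulay. The Jacobian criterion for the equations $t_a=u_as_a^{m_a}$ shows that $P_0$ is smooth outside the inverse image of the singular locus of $D$. This inverse image has codimension at least $2$, and Serre's criterion \cite[5.8.6]{EGA} applies.
\end{proof}

\subsection{Galois coverings and the groupoid}

Let $V\to U$ be a torsor under a finite group $G$. Let $Y_n$ be the normalization of $P_n$ in the $G^{n+1}$-torsor $V^{n+1}\times{\mathbf G}_m^h$ over $U_n$. Its quotient $Q_n=Y_n/\Delta G$ by the diagonal subgroup is the normalization of $P_n$ in $V^{n+1}/\Delta G\times{\mathbf G}_m^h$. By the functoriality of integral closure, we have morphisms of oversimplicial schemes
\[
Y_\bullet\longrightarrow Q_\bullet\longrightarrow P_\bullet,
\]
and $f^*\colon Y_n\to Y_m$ is equivariant for $(g_i)\mapsto(g_{f(i)})$. Let $W_n\subset Q_n$ be the open subscheme where $Q_n\to P_n$ is \'etale. Note that $W_0=Q_0=P_0$. In \cite{S}, these schemes are written $Q_n^{(R,M)}$ and $W_n^{(R,M)}$.

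\begin{df}[{\cite[Definition 2.12]{S}}]
The ramification of $V$ over $U$ along $D$ is {\rm bounded by $R+$} if $e\colon Q_0\to Q_1$ factors through $W_1$.
\end{df}

\begin{thm}[{\cite[Theorem 2.14]{S}}]\label{thmmain}
Suppose that $V$ has ramification bounded by $R+$ along $D$.

{\rm 1.} We have $W_n=\bigcap_{i,j}{\rm pr}_{ij}^{-1}(W_1)$, and the $W_n$ form an oversimplicial open subscheme $W_\bullet\subset Q_\bullet$.

{\rm 2.} Both $W_\bullet$ and the morphism $W_\bullet\to P_\bullet$ are multiplicative.
\end{thm}

\begin{proof}
Call $y\in Y_n(\bar k)$ {\em good} if every element of $I(y)\subset G^{n+1}$ is a constant tuple. By Lemma \ref{lmet}, the good points are exactly those above $W_n$.

1. We show that $y$ is good if and only if all its edges are good. If $g\in I(y)$, then $(g_i,g_j)\in I(y_{ij})$. Hence $y$ is good if its edges are. Conversely, let $y$ be good. For $i\neq j$, the morphism ${\rm pr}_{ij}\colon P_n\to P_1$ is smooth, so $I(y)\to I(y_{ij})$ is surjective by Lemma \ref{lmsurj}, and $y_{ij}$ is good. The edge $y_{ii}$ lies above $e(Q_0)$ and is good by hypothesis. This proves the formula. By (\ref{eqedge}), every edge of $f^*y$ is an edge of $y$, whence $f^*(W_n)\subset W_m$ for every $f\colon[m]\to[n]$.

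2. For a decomposition $(\alpha,\beta)$ of $[n]$, consider the morphism
\[
\pi=(\alpha^*,\beta^*)\colon Q_n\to Q_m\times_{P_0}Q_l
\]
of schemes finite over $P_n=P_m\times_{P_0}P_l$, and put $W'=W_m\times_{P_0}W_l$. If $\alpha^*y$ and $\beta^*y$ are good, an element of $I(y)$ is constant on the image of $\alpha$ and on that of $\beta$. These images meet and cover $[n]$, so $y$ is good. Together with 1., this gives $\pi^{-1}(W')=W_n$.

Above $U_n$, the morphism $\pi$ is a map of finite \'etale coverings. It is bijective on geometric fibers: on both sides, the $\Delta G$-orbits have unique representatives with a prescribed coordinate at the index common to $\alpha$ and $\beta$. Thus $W_n\to W'$ is finite and birational. As $W'$ is \'etale over $P_n$, it is normal, and $W_n\to W'$ is an isomorphism by (N2). Since $W_0=P_0$ and since $W'$ is the target of (\ref{eqmult}), both assertions follow.
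\end{proof}

The hypothesis of the theorem can be checked at any one point of each fiber of $Q_1\to P_0$.

\begin{pr}\label{prsurj}
The ramification of $V$ is bounded by $R+$ if and only if the first projection $W_1\to P_0$ is surjective.
\end{pr}

\begin{proof}
If it is bounded, $e$ is a section. Conversely, let $y\in Y_1(\bar k)$ be a good point above $x\in P_0(\bar k)$. Let $y'\in Y_2(\bar k)$ be its pull-back by the map $[2]\to[1]$ with values $0,1,0$. Since $y'_{01}=y'_{21}=y$, every $g\in I(y')$ satisfies $g_0=g_1=g_2$. By Lemma \ref{lmsurj}, the edge $y'_{02}=y_{00}$ is good. It lies above $e(x)$, so $e(x)\in W_1$.
\end{proof}

\subsection{The additive structure}

Put $\sigma=\prod_{r_a>1}s_a$, which divides $\rho/\mu$. Let $T_n\subset P_n$ and $E_n\subset W_n$ be the closed subschemes defined by $\sigma$, and put $\widetilde Z=T_0=E_0$. The twist by the pull-back of $R$ which appears in \cite{S} is trivialized below by the equation $\rho$.

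\begin{cor}[{\cite[Corollary 2.15, Proposition 2.16.1]{S}}]\label{coradd}
Keep the hypothesis of Theorem {\rm\ref{thmmain}}.

{\rm 1.} The oversimplicial schemes $E_\bullet$ and $T_\bullet$ are strictly multiplicative, and $E_\bullet\to T_\bullet$ is multiplicative. The morphism $E_1\to T_1$ is an \'etale homomorphism of smooth group schemes over $\widetilde Z$, and $T_1$ is the vector bundle $TX\times_X\widetilde Z$.

{\rm 2.} The identity components of the fibers of $E_1$ form an open subgroup scheme $E^0$. It is commutative, is killed by $p$ and maps onto $T_1$.
\end{cor}

\begin{proof}
1. Multiplicativity and \'etaleness are preserved by base change over ${\mathbf A}^h$. On the scheme $N\supset P_1$ in the proof of Lemma \ref{lmP}, the congruence $x_0\equiv x_1\bmod\rho$ gives
\[
t_a(x_1)/s_a^{m_a}\equiv t_a(x_0)/s_a^{m_a}=u_a\mod\sigma.
\]
Hence $T_1$ is the whole locus $\sigma=0$ of $N$, and the two projections $T_1\to\widetilde Z$ agree. So the groupoids $T_1$ and $E_1$ of Section \ref{sssimp} are group schemes.

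The derivation $\varphi\mapsto(\varphi(x_1)-\varphi(x_0))/\rho\bmod\sigma$ of ${\cal O}_X$ defines a morphism $T_1\to TX\times_X\widetilde Z$. It is an isomorphism by Lemma \ref{lmdl}, applied locally to $z_i=\varphi_i(x_1)-\varphi_i(x_0)$ for \'etale coordinates $\varphi_i$ of $X$. It is additive because on $P_2$ we have
\[
\varphi(x_2)-\varphi(x_0)=\bigl(\varphi(x_1)-\varphi(x_0)\bigr)+\bigl(\varphi(x_2)-\varphi(x_1)\bigr).
\]

2. We follow \cite[Lemma 1.19]{S}. The identity components of the fibers of a smooth group scheme form an open subgroup scheme \cite[Expos\'e VI$_{\rm B}$, 3.10]{SGA3}. The commutator and the $p$-th power map of $E^0$ take values in the kernel of $E_1\to T_1$. This kernel is \'etale and separated over $\widetilde Z$, so its unit section is open and closed. As the fibers of $E^0$ are geometrically connected, both maps factor through the unit section. On each geometric fiber, the image of $E^0$ is an open subgroup of a vector group, hence the whole group.
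\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} A.~Abbes and T.~Saito, {\em Ramification and cleanliness}, Tohoku Math.\ J.\ 63 (2011), 775--853; arXiv:1007.3873.

\bibitem{BLR} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, {\em N\'eron Models}, Springer, 1990.

\bibitem{Bo} N.~Bourbaki, {\em Alg\`ebre commutative}, Chapitres 5 et 6, Hermann, 1964.

\bibitem{SGA3} M.~Demazure and A.~Grothendieck, {\em Sch\'emas en groupes I} (SGA 3), Lecture Notes in Math.\ 151, Springer, 1970.

\bibitem{EGA} A.~Grothendieck, {\em \'El\'ements de g\'eom\'etrie alg\'ebrique IV}, Publ.\ Math.\ IHES 24 (1965) and 32 (1967).

\bibitem{MRR} A.~Mayeux, T.~Richarz and M.~Romagny, {\em N\'eron blowups and low-degree cohomological applications}, arXiv:2001.03597.

\bibitem{Ra} M.~Raynaud, {\em Anneaux locaux hens\'eliens}, Lecture Notes in Math.\ 169, Springer, 1970.

\bibitem{mu} T.~Saito, {\em Wild ramification and the characteristic cycle of an $\ell$-adic sheaf}, J.\ Inst.\ Math.\ Jussieu 8 (2009), 769--829.

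\bibitem{S} T.~Saito, {\em Wild ramification and the cotangent bundle}, J.\ Algebraic Geom.\ 26 (2017), 399--473; arXiv:1301.4632.

\bibitem{Gr} T.~Saito, {\em Graded quotients of ramification groups of local fields with imperfect residue fields}, Amer.\ J.\ Math.\ 145 (2023); arXiv:2004.03768.

\bibitem{book} T.~Saito, {\em Ramification Groups of Local Fields with Geometric Applications}, New Mathematical Monographs 54, Cambridge University Press, 2026.

\end{thebibliography}

\end{document}
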